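\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\def\Re{\operatorname{Re}}

\title{Merging Particles in the Two-Dimensional Coulomb Gas\\ and the \v{S}amaj--Percus Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the complete short-distance expansion of the correlation functions of the two-dimensional Coulomb gas, at every inverse temperature $\beta>0$. After removal of the Vandermonde factor, the $m$-point function at $tx_1,\dots,tx_m$ is a series in the powers $t^{2k+\beta mk+\beta k(k-1)/2+\nu}$, $k,\nu=0,1,\dots$, possibly with logarithms if $\beta$ is rational. With a grouping of terms that is unnecessary unless $\beta$ is a Liouville number, the series converges at all distances, uniformly in the number of particles and for every infinite-volume limit. For irrational $\beta$, the leading coefficient of each branch of the pair correlation function is a complex Selberg integral times a contact value of a higher correlation function. We also show that the functional relation for the pair correlation function, put forward for arbitrary $\beta$ by \v{S}amaj and Percus in 1995, holds if and only if $\beta$ is an even integer.
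\end{abstract}

\noindent\emph{Key words:} Coulomb gas; one-component plasma; correlation functions; complex Selberg integral

\noindent\emph{Mathematics Subject Classification:} 82B21; 60G55; 60B20; 41A60

\section{Introduction}

We consider $N$ particles in the complex plane, distributed according to the probability measure
\begin{gather}\label{gas}
\frac1{Z_N}|\Delta(z)|^\beta e^{-\beta|z|^2/2}\,dz,\qquad \Delta(z)=\prod_{i<j}(z_j-z_i),\qquad \beta>0.
\end{gather}
Here $z\in\C^N$, $|z|^2=\sum_i|z_i|^2$, and $dz$ is the Lebesgue measure. This is the two-dimensional Coulomb gas, or one-component plasma, scaled so that its bulk density is $1/\pi$. For $\beta=2$ it is the eigenvalue distribution of the Ginibre ensemble \cite{Ginibre}, and for even $\beta$ its density is the squared modulus of Laughlin's wave function \cite{Laughlin}. We write the $m$-point correlation function as
\begin{gather}\label{deff}
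\rho_m(z)=|\Delta(z)|^\beta f_m(z),\qquad z\in\C^m.
\end{gather}
Our subject is the behavior of $f_m$ when its arguments merge, in particular after the limit $N\to\infty$ has been taken.

In the theory of fluids, one customarily removes the Boltzmann factor from the pair correlation function $g(r)$ and expands what remains in even powers of $r$ \cite{Jancovici77,Widom}. For even $\beta$, \v{S}amaj and Percus \cite{SP} found infinitely many sum rules among the coefficients of this expansion, which amount to the functional relation
\begin{gather}\label{SP}
g(ir)=e^{i\pi\beta/2}e^{\beta r^2/2}g(r).
\end{gather}
They attributed it to a general symmetry of the Coulomb system and put it forward for arbitrary $\beta$. For $\beta=2$ it can be read off from $g(r)=1-e^{-r^2}$, and for even $\beta$ it is the origin of Haldane's self-duality of the structure factor in the quantum Hall effect \cite{Samaj20}.

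For general $\beta$, few pointwise results are available. It was proved in \cite{Thoma} that $f_m$ is bounded uniformly in $N$, and the smoothness of $\rho_2$ away from the diagonal is established in \cite{BL}. To our knowledge, neither the form of the expansion at the diagonal nor the status of \eqref{SP} has been determined when $\beta$ is not even. We answer both questions. For each $k\geq1$, the configurations in which $k$ further particles join the merging ones produce their own family of exponents. The first of these families already violates \eqref{SP}, unless $\beta$ is even.

\subsection{Statement of results}

We write $D(z,L)$ for an open disk, $D_R=D(0,R)$, $D=D_1$, and $\N_0=\{0,1,2,\dots\}$. A polynomial on $\C^n$ means a polynomial in $z$ and $\bar z$, and it is called symmetric if it is invariant under permutations of the $n$ points.

\subsubsection*{Coulomb states}

It is not known in general whether \eqref{gas} has a unique local limit, so we work with a class of processes which contains all limit points. Recall that the Janossy density $j_n^R$ of a point process is the symmetric function such that $j_n^R/n!$ is the density of the randomly labelled points in $D_R$, on the event that there are exactly $n$ of them. We call a point process on $\C$ a \emph{Coulomb state} if, for all $R>0$ and $n\geq1$,
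\begin{gather}\label{state}
j_n^R(z)=|\Delta(z)|^\beta h_n^R(z),\qquad h_n^R(z)=e^{-\beta|z|^2/2}\int\prod_{i=1}^ne^{\varphi(z_i)}\,d\mu_n^R(\varphi),
\end{gather}
where $\mu_n^R$ is a finite measure on the space of real harmonic functions in $D_R$.

This is a weak form of the DLR equations of \cite{Leble}, in which $\varphi$ represents the field of the particles outside $D_R$. The gas \eqref{gas} is a Coulomb state for every $N$, and so is each of its translates. By Proposition~\ref{closed} below, the same is true for all limits in law of such processes, in the bulk or at the edge, and for all bulk limits of the gas confined to a large disk. The latter limits have infinitely many points and are translation invariant \cite{AS,Leble}.

For a Coulomb state, $f_m$ has a continuous version, which we always use. The \emph{contact value} $f_m(0)=f_m(0,\dots,0)$ is positive as soon as the state has at least $m$ points with positive probability. Both facts are proved in Section~\ref{sec:norms}.

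\subsubsection*{Expansion of the correlation functions}

Given $m\geq1$, we define
\begin{gather}\label{exponents}
E_k=E_{m,k}=2k+\beta mk+\beta\frac{k(k-1)}2,\qquad \Sigma=\bigcup_{k\geq0}(E_k+\N_0).
\end{gather}
The set $\Sigma$ is locally finite. For $\sigma\in\Sigma$, let $d_\sigma$ be the number of $k$ such that $\sigma-E_k\in\N_0$. If $\beta$ is irrational, then $E_k-E_l\notin\Z$ for $k\neq l$, and every $d_\sigma$ equals $1$.

\begin{Thm}\label{thm:expansion}
Let $\beta>0$ and $m\geq1$. There is a number $\theta=\theta(\beta,m)\in(0,1)$, with $(\theta+\Z)\cap\Sigma=\emptyset$, such that the following holds. For every Coulomb state and every $x\in\overline D{}^m$, there are polynomials $\Pi_\sigma(x;\cdot)$ in one variable, of degree less than $d_\sigma$, such that for all $t>0$,
\begin{gather}\label{expansion}
f_m(tx)=\sum_{p=0}^\infty T_p(t;x),\qquad T_p(t;x)=\sum_{\sigma\in\Sigma\cap(\theta+p-1,\,\theta+p)}t^\sigma\,\Pi_\sigma(x;\log t).
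\end{gather}
For every $R\geq1$, there is a constant $C=C(\beta,m,R)$, independent of the state, such that
\begin{gather}\label{blockbound}
|T_p(t;x)|\leq Ce^{|\arg t|/2}\left(|t|/R\right)^{\theta+p-1},\qquad 0<|t|\leq R,
\end{gather}
on the Riemann surface of the logarithm. If $\beta$ is not a Liouville number, the series $\sum_\sigma t^\sigma\Pi_\sigma(x;\log t)$ converges absolutely on this surface, without grouping.
\end{Thm}

\begin{Remark}\label{rem:asymp}
By \eqref{blockbound}, the function $t\mapsto f_m(tx)$ extends analytically to the whole Riemann surface of the logarithm. Moreover, \eqref{expansion} is an asymptotic expansion as $t\to0$ with $\arg t$ bounded, so its coefficients are unique. The error terms are uniform in $N$ for the gas \eqref{gas} and its translates.
\end{Remark}

\begin{Remark}
For the $\mathrm{Sine}_\beta$ process on the real line, the leading term at merging points was obtained in \cite{AN}. The first corrections were computed in \cite{Fang1,Fang2,Fang3}, including a non-integer power for $m\beta<1$ and a logarithm for $m\beta=1$. Those results rest on exact representations which have no known counterpart in the plane for general $\beta$.
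\end{Remark}

\subsubsection*{The coefficients}

For $z\in\C^m$ and $y\in\C^k$, we set
\begin{gather}\label{defw}
w(z,y)=|\Delta(y)|^\beta\prod_{i=1}^m\prod_{j=1}^k|y_j-z_i|^\beta.
\end{gather}
Let $P$ be a symmetric homogeneous polynomial on $\C^{m+k}$, and let $\beta$ be irrational. We will see in Section~\ref{sec:sum} that $\int_{D_\Lambda^k}w(x,u)P(x,u)\,du$ has an expansion in real powers of $\Lambda$ as $\Lambda\to\infty$. Its constant term is the finite part of the integral over $\C^k$, denoted by $\mathrm{f.p.}\int$. With $\gamma(s)=\Gamma(s)/\Gamma(1-s)$, we also define
\begin{gather}\label{Sk}
S_k(\beta)=\pi^k\prod_{j=1}^k\frac{\gamma(j\beta/4)\,\gamma(1+(j+1)\beta/4)^2}{\gamma(\beta/4)\,\gamma(2+(k+j+2)\beta/4)}.
\end{gather}
This number is finite and non-zero for irrational $\beta$.

\begin{Thm}\label{thm:coeff}
Let $\beta>0$ be irrational, and consider any Coulomb state.
\begin{enumerate}
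\item[$1.$] For $\nu\in\N_0$, the coefficient $A_{m,\nu}(x)$ of $t^\nu$ in \eqref{expansion} is a symmetric homogeneous polynomial of degree $\nu$, and $A_{m,0}=f_m(0)$.
\item[$2.$] For $k\geq1$ and $\nu\in\N_0$, the coefficient of $t^{E_k+\nu}$ in \eqref{expansion} is
\begin{gather}\label{fusion}
\frac1{k!}\ \mathrm{f.p.}\int_{\C^k}w(x,u)A_{m+k,\nu}(x,u)\,du.
\end{gather}
\item[$3.$] If $m=2$ and $x=(\zeta/2,-\zeta/2)$ with $|\zeta|=1$, the coefficient of $t^{E_k}$ is $S_k(\beta)f_{k+2}(0)$.
\end{enumerate}
\end{Thm}

\begin{Remark}
Formula \eqref{fusion} has the form of an operator product expansion \cite{Wilson}: the state enters only through the coefficients of the polynomials $A_{n,\nu}$, and everything else is universal. We do not evaluate these coefficients. In the two-component plasma, the effect of a third particle on the short-distance exponent was noticed in \cite{HV}. Expansions involving complex Selberg integrals were derived for that model in \cite{Tellez}, at the physical level of rigor, from its equivalence with the sine-Gordon theory.
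\end{Remark}

\subsubsection*{The pair correlation function}

Let $\langle\cdot\rangle$ denote the mean over $|\zeta|=1$. We define
\begin{gather}\label{defG}
g(r)=\pi^2\big\langle\rho_2(r\zeta/2,-r\zeta/2)\big\rangle,\qquad G(r)=\pi^{-2}r^{-\beta}e^{\beta r^2/4}g(r).
\end{gather}
For a homogeneous and isotropic state of density $1/\pi$, $g$ is the usual pair correlation function. By Remark~\ref{rem:asymp}, $g(ir)=g(e^{i\pi/2}r)$ is well defined for every $\beta$, and \eqref{SP} states that $G(ir)=G(r)$. In the next result, $\beta$ may be rational.

\begin{Thm}\label{thm:pair}
Let $\beta>0$ and $b_\beta=\Gamma(1+\beta/2)^4/\Gamma(2+\beta)^2$, and consider any Coulomb state.
\begin{enumerate}
\item[$1.$] If $\beta$ is an even integer, $G$ is an entire function of $r^4$, and $f_2$ is real analytic on $\C^2$.
\item[$2.$] If $\beta$ is not an integer, there is a polynomial $P$ such that, as $r\to0$,
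\begin{gather}\label{pair1}
G(r)=P(r^4)+\frac{b_\beta}2\tan\Big(\frac{\pi\beta}2\Big)f_3(0)\,r^{2+2\beta}+o\big(r^{2+2\beta}\big).
\end{gather}
\item[$3.$] If $\beta$ is an odd integer, there is a polynomial $P$ such that, as $r\to0$,
\begin{gather}\label{pair2}
G(r)=P(r^4)+\frac{2b_\beta}\pi f_3(0)\,r^{2+2\beta}\log\frac1r+\mathcal O\big(r^{2+2\beta}\big).
\end{gather}
\end{enumerate}
\end{Thm}

\begin{Remark}
There are two formal checks of \eqref{pair1}, which play no role in the proofs. For small $\beta$ one expects $f_3(0)/f_2(0)\approx1/\pi$, so that $g(r)\approx r^\beta\big(1-\frac\beta4r^2+\frac\beta4r^{2+2\beta}\big)$. This reproduces the term $\frac12\beta^2r^2\log r$ of the Debye--H\"uckel approximation $1-\beta K_0(\sqrt{2\beta}\,r)$. For $\beta=2$ we have $f_3(0)/f_2(0)=1/(2\pi)$, and to first order in $\beta-2$ the singular term contributes $(\beta-2)r^6/288$ to $G(r)/G(0)$. The same term is obtained from the first order perturbation formula of \cite{Jancovici81}.
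\end{Remark}

\subsection{Consequences and applications}

\subsubsection*{The \v{S}amaj--Percus relation}

According to Theorem~\ref{thm:pair}, the sum rules of \cite{SP} are valid below the order $r^{2+2\beta}$ for every $\beta$. At that order they break down, except when $\beta$ is even.

\begin{Cor}\label{cor:SP}
For a Coulomb state which has at least three points with positive probability, the following statements are equivalent:
\begin{enumerate}
\item[$(a)$] the relation \eqref{SP} holds;
\item[$(b)$] $\rho_2(z_1,z_2)/|z_1-z_2|^\beta$ is $C^\infty$ near $(0,0)$;
\item[$(c)$] $\beta$ is an even integer.
\end{enumerate}
\end{Cor}

\begin{proof}
The first part of Theorem~\ref{thm:pair} shows that (c) implies (a) and (b). Suppose that $\beta$ is not even. Since $f_3(0)>0$, the singular term in \eqref{pair1} or \eqref{pair2} is non-zero. If (b) held, $G$ would be the restriction of an even $C^\infty$ function and would have an expansion in even integer powers of $r$, which is not the case.

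By Remark~\ref{rem:asymp}, the expansion of $G(ir)$ is obtained by substituting $ir$ in that of $G(r)$. If $\beta$ is not an integer, the singular term is multiplied by $-e^{i\pi\beta}\neq1$. If $\beta$ is odd, the logarithm contributes $-ib_\beta f_3(0)r^{2+2\beta}$ to $G(ir)-G(r)$, and no other term of that order survives. In both cases (a) fails.
\end{proof}

Since $G(0)>0$, a different choice of the constant factor in \eqref{SP} would not restore the relation.

\subsubsection*{Absence of linear differential equations}

The question whether $g$ has a closed form for $\beta\neq2$ was raised in \cite{Samaj04}, in the setting of even $\beta$. For irrational $\beta$, the following result excludes all finite sums of products of powers, Gaussians, and hypergeometric functions with rational arguments.

\begin{Cor}
Let $\beta$ be irrational, and consider a Coulomb state with infinitely many points. Then $g$ satisfies no non-trivial homogeneous linear differential equation whose coefficients are single-valued and meromorphic in a punctured neighborhood of $r=0$.
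\end{Cor}

\begin{proof}
Let $(\mathcal Mg)(r)=g(e^{2\pi i}r)$. All the functions $\mathcal M^jg$ would solve the same equation, so that $P(\mathcal M)g=0$ for some non-zero polynomial $P$. By Theorem~\ref{thm:coeff}, the expansion of $g$ contains no logarithms, and it contains $r^{\beta+E_k}$ with coefficient $\pi^2S_k(\beta)f_{k+2}(0)\neq0$. Hence $P(e^{2\pi i(\beta+E_k)})=0$ for every $k$. These points are all distinct, which is a contradiction.
\end{proof}

\subsubsection*{Recovering a state from its behavior at one point}

\begin{Cor}
Consider two Coulomb states with the same $\beta$. If, for every $m$, the difference of their functions $f_m$ vanishes to infinite order at $0$, then they have the same law. For irrational $\beta$, it is enough that they have the same polynomials $A_{m,\nu}$.
\end{Cor}

\begin{proof}
In both cases the two series \eqref{expansion} coincide, so all correlation functions agree everywhere. By Proposition~\ref{density} below, $\rho_m\leq M^m$, and correlation functions satisfying such a bound determine the law.
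\end{proof}

\subsection{Outline}

In Section~\ref{sec:model}, we study finite-dimensional model integrals over a disk. We expand them in convergent series, prove that the coefficients factorize, and evaluate the integrals which correspond to two merging points. In Section~\ref{sec:estimates}, we show that the Janossy densities of a Coulomb state are given by absolutely convergent power series, with norms that decay faster than $A^{-n^2}$ for any $A$. This decay absorbs all the losses in Section~\ref{sec:model}, including those due to small divisors. The three theorems are proved in Section~\ref{sec:proofs}. Apart from standard analysis, their proofs use only the complex Selberg integral \eqref{Selberg}.

\section{Model integrals}\label{sec:model}

For a series $K(z)=\sum_{a,b}K_{ab}z^a\bar z^b$ in any number of variables, let
\begin{gather*}
\|K\|_R=\sum_{a,b}|K_{ab}|R^{|a|+|b|},\qquad \|K\|=\|K\|_1.
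\end{gather*}
These norms are submultiplicative. Because $\beta>0$, the binomial series for $(1-z)^{\beta/2}$ converges absolutely on the closed unit disk, and
\begin{gather}\label{binomial}
\big\||1-z|^\beta\big\|=\bigg(\sum_{a\geq0}\bigg|\binom{\beta/2}a\bigg|\bigg)^2<\infty.
\end{gather}

Fix $m\geq1$ and $x\in\overline D{}^m$. If $K$ is a series on $\C^{m+n}$ with $\|K\|<\infty$ which is symmetric in its last $n$ variables, we define
\begin{gather}\label{defI}
I[K](t)=\frac1{n!}\int_{D^n}w(tx,y)K(tx,y)\,dy,\qquad 0<t<1.
\end{gather}
In this section, $C$ denotes constants which depend only on $\beta$ and $m$.

\subsection{Decomposition into sectors}

We use the Mellin transform $\widehat J(s)=\int_0^1J(t)t^{-s-1}dt$. For $0<t<1$, let
\begin{gather}\label{defE}
\cE(t;s_k,\dots,s_n)=\int_{\substack{q_k,\dots,q_n\in(0,1)\\ q_k\cdots q_n=t}}\ \prod_{j=k}^nq_j^{s_j}\prod_{j=k+1}^n\frac{dq_j}{q_j}=-\sum_\sigma\Res_{s=\sigma}\frac{t^s}{\prod_{j=k}^n(s_j-s)},
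\end{gather}
where $\sigma$ runs over the distinct values among $s_k,\dots,s_n$. The two expressions agree because both have the Mellin transform $\prod_j(s_j-s)^{-1}$.

We will order the integration variables by their modulus, as is done for Feynman integrals in \cite{Hepp}.

\begin{Lemma}\label{sector}
There are coefficients $c_m[K](x;\nu_k,\dots,\nu_n)$, linear in $K$, such that
\begin{gather}\label{chain}
I[K](t)=\sum_{k=0}^n\ \sum_{\nu_k,\dots,\nu_n\in\N_0}c_m[K](x;\nu_k,\dots,\nu_n)\,\cE(t;E_k+\nu_k,\dots,E_n+\nu_n).
\end{gather}
The sum of their absolute values is at most $C^{(n+1)^2}\|K\|$.
\end{Lemma}

\begin{proof}
By symmetry, $I[K](t)$ is the sum over $k$ of $1/k!$ times the integral of $wK$ over the sector
\begin{gather*}
|y_1|,\dots,|y_k|<t<|y_{k+1}|<\dots<|y_n|<1.
\end{gather*}
In this sector, write $y_j=tu_j$ for $j\leq k$, and $y_j=r_j\omega_j$ with $|\omega_j|=1$ for $j>k$. Put $v=(x,u)\in\overline D{}^{m+k}$, $r_k=t$, $r_{n+1}=1$, and $q_j=r_j/r_{j+1}$ for $k\leq j\leq n$. Then $r_j=q_j\cdots q_n$.

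The variables $y_1,\dots,y_k$ contribute a factor $t^{E_k}w(x,u)\,du$ to $w(tx,y)\,dy$. For $j>k$, we extract $r_j^\beta$ from each of the $m+j-1$ factors which pair $y_j$ with a point of smaller modulus. Together with the area element, this gives the power $r_j^{2+\beta(m+j-1)}=r_j^{E_j-E_{j-1}}$. Therefore
\begin{gather*}
w(tx,y)\,dy=W\cdot w(x,u)\prod_{j=k}^nq_j^{E_j}\ du\prod_{j=k+1}^n|d\omega_j|\frac{dq_j}{q_j},
\end{gather*}
where
\begin{gather}\label{defW}
W=\prod_{j=k+1}^n\Bigg(\prod_{i=1}^{m+k}|1-v_i\bar\omega_jq_k\cdots q_{j-1}|^\beta\prod_{i=k+1}^{j-1}|1-\omega_i\bar\omega_jq_i\cdots q_{j-1}|^\beta\Bigg).
\end{gather}
In the same variables,
\begin{gather}\label{Kq}
K(tx,y)=K(q_k\cdots q_nv,\ q_{k+1}\cdots q_n\omega_{k+1},\ \dots,\ q_n\omega_n).
\end{gather}
There are at most $n(m+n)$ factors in \eqref{defW}. By \eqref{binomial}, $WK$ is a power series in $q_k,\dots,q_n$, and the absolute values of its coefficients have sum at most $C^{(n+1)^2}\|K\|$, uniformly in $v$ and $\omega$. We define
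\begin{gather}\label{defc}
c_m[K](x;\nu_k,\dots,\nu_n)=\frac1{k!}\int_{D^k}\int_{|\omega_j|=1}w(x,u)\,\big[q_k^{\nu_k}\cdots q_n^{\nu_n}\big](WK)\prod_{j>k}|d\omega_j|\,du,
\end{gather}
where the brackets denote the extraction of a coefficient. Termwise integration gives \eqref{chain}, and the bound follows from $w(x,u)\leq2^{\beta n(m+n)}$.
\end{proof}

\begin{Lemma}\label{factor}
Let $K$ be symmetric in all of its $m+n$ variables.
\begin{enumerate}
\item[$(1)$] The coefficient $c_m[K](x;\nu_0,\dots,\nu_n)$, corresponding to $k=0$, is a symmetric homogeneous polynomial of degree $\nu_0$ in $x$.
\item[$(2)$] Let $k\leq l\leq n$, and let $P=c_{m+l}[K](\,\cdot\,;\nu_l,\dots,\nu_n)$ be the polynomial on $\C^{m+l}$ given by $(1)$ with $(m,n)$ replaced by $(m+l,n-l)$. Then
\begin{gather*}
c_m[K](x;\nu_k,\dots,\nu_n)=c_m[P](x;\nu_k,\dots,\nu_l).
\end{gather*}
Moreover, $c_m[P](x;\nu_k,\dots,\nu_{l-1},\nu')=0$ if $\nu'\neq\nu_l$.
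\end{enumerate}
\end{Lemma}

\begin{proof}
If $k=0$, the expressions \eqref{defW} and \eqref{Kq} are symmetric in $x$, and they depend on $x$ and $q_0$ only through $q_0x$. This proves (1).

For (2), put $x'=(tx,y_1,\dots,y_l)/r_l\in\overline D{}^{m+l}$. This point depends only on $v$, on $\omega_{k+1},\dots,\omega_l$, and on $q_k,\dots,q_{l-1}$. Write $W=W'W''$, where $W'$ collects the factors with $j\leq l$ in \eqref{defW}. Then $W''K$ is precisely the integrand in \eqref{defc} for the parameters $(m+l,n-l)$ and the sector with no inner variables, with $x'$ in the place of $x$. If we extract the coefficient of $q_l^{\nu_l}\cdots q_n^{\nu_n}$ from $WK$ and integrate over $\omega_{l+1},\dots,\omega_n$, we thus obtain $W'P(x')$. On the other hand, for the kernel $P$ the function to be expanded is $W'P(q_lx')=q_l^{\nu_l}W'P(x')$. Both assertions follow.
\end{proof}

\subsection{Summation of the series}\label{sec:sum}

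The set of $\theta\in(0,1)$ which violate one of the inequalities
\begin{gather}\label{theta}
\dist(E_j,\theta+\Z)\geq\frac1{8(j+1)^2},\qquad j\geq0,
\end{gather}
has measure at most $\pi^2/24<1$. We fix a number $\theta$ which satisfies all of them.

\begin{Prop}\label{summation}
For $n\geq0$, let $K_n$ be a kernel on $\C^{m+n}$ as in \eqref{defI}, and assume that
\begin{gather*}
\mathcal N(A):=\sum_nA^{(n+1)^2}\|K_n\|<\infty\qquad\text{for every }A.
\end{gather*}
Let $J=\sum_nI[K_n]$. Then $\widehat J$ extends to a meromorphic function on $\C$, given by
\begin{gather}\label{Mellin}
\widehat J(s)=\sum_{n\geq0}\sum_{k=0}^n\sum_{\nu_k,\dots,\nu_n}\frac{c_m[K_n](x;\nu_k,\dots,\nu_n)}{\prod_{j=k}^n(E_j+\nu_j-s)}.
\end{gather}
Its poles lie in $\Sigma$, and the order of the pole at $\sigma$ is at most $d_\sigma$. For $0<t<1$,
\begin{gather}\label{Jsum}
J(t)=\sum_{p\geq0}J_p(t),\qquad J_p(t)=-\sum_{\sigma\in\Sigma\cap(\theta+p-1,\,\theta+p)}\Res_{s=\sigma}\widehat J(s)t^s,
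\end{gather}
and on the Riemann surface of the logarithm,
\begin{gather}\label{Jbound}
|J_p(t)|\leq\mathcal N(C)\,e^{|\arg t|/2}|t|^{\theta+p-1},\qquad0<|t|\leq1.
\end{gather}
If $\beta$ is not a Liouville number, the sum of all the residues converges absolutely for $0<|t|\leq1$.
\end{Prop}

\begin{proof}
For $s$ in a bounded set, we have $|E_j+\nu_j-s|\geq1$ for all $j$ larger than some fixed $j_0$. By Lemma~\ref{sector}, the series \eqref{Mellin} therefore converges absolutely and locally uniformly on $\C\setminus\Sigma$, and for $\Re s<0$ it is the Mellin transform of $J$. For the same reason, any subseries whose terms have no pole at a point $\sigma$ is analytic near $\sigma$. Each term has a pole of order at most $d_\sigma$ at $\sigma$, and hence so has the sum.

Let $\Gamma_p$ be the positively oriented circle with diameter $[\theta+p-1,\theta+p]$. The distance from a real point to $\Gamma_p$ is attained on the real line. By \eqref{theta}, we have for $s\in\Gamma_p$ and $|t|\leq1$ that
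\begin{gather*}
\prod_{j=k}^n|E_j+\nu_j-s|^{-1}\leq\prod_{j=0}^n8(j+1)^2\leq C^{(n+1)^2},\qquad |t^s|\leq e^{|\arg t|/2}|t|^{\theta+p-1}.
\end{gather*}
Since $J_p(t)=-\frac1{2\pi i}\oint_{\Gamma_p}\widehat J(s)t^sds$, this gives \eqref{Jbound}. To obtain \eqref{Jsum}, we write the sum of residues in \eqref{defE} as a sum of integrals over the circles $\Gamma_p$, substitute it in \eqref{chain}, and sum over $n$. For $0<t<1$, the same estimates allow us to exchange the order of summation.

Finally, for $j,l\leq n$, the difference $E_j-E_l$ lies in $\Z+\beta i$ for some integer $i$ with $|i|\leq n(m+n)$. If $\beta$ is not a Liouville number, there are thus $c\in(0,1)$ and $\kappa\geq0$ such that two distinct numbers of the form $E_j+\nu$ with $j\leq n$ differ by at least $\delta_n=c(n+1)^{-\kappa}$. We compute each of the at most $n+1$ residues in \eqref{defE} on a circle of radius $\delta_n/2$. Its modulus is at most $(2/\delta_n)^ne^{|\arg t|/2}|t|^{-1/2}$. As $(n+1)(2/\delta_n)^n\leq C^{(n+1)^2}$, absolute convergence follows.
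\end{proof}

In particular, the proposition applies to a single symmetric homogeneous polynomial $P$ of degree $\nu$ on $\C^{m+k}$. By scaling,
\begin{gather}\label{scaling}
I[P](t)=\frac{t^{E_k+\nu}}{k!}\int_{D_{1/t}^k}w(x,u)P(x,u)\,du.
\end{gather}
For irrational $\beta$, this shows that the finite part exists, and that
\begin{gather}\label{fp}
\frac1{k!}\ \mathrm{f.p.}\int_{\C^k}w(x,u)P(x,u)\,du=-\Res_{s=E_k+\nu}\widehat{I[P]}(s).
\end{gather}

\subsection{Explicit evaluation for two merging points}

In this subsection, $m=2$ and $x=(\zeta/2,-\zeta/2)$ with $|\zeta|=1$. We write $I_k$ for the integral \eqref{defI} with $n=k$ and $K=1$. It does not depend on $\zeta$.

We need the complex Selberg integral of Dotsenko and Fateev \cite{DF} and Aomoto \cite{Aomoto}, in the following form. If $\alpha>-2$, $\beta>0$ and $2+2\alpha+\beta(k-1)<0$, then
\begin{gather}\label{Selberg}
\frac1{k!}\int_{\C^k}|\Delta(u)|^\beta\prod_{j=1}^k|u_j|^\alpha|1-u_j|^\alpha\,du=\pi^k\prod_{j=1}^k\frac{\gamma(j\beta/4)\,\gamma(1+\alpha/2+(j-1)\beta/4)^2}{\gamma(\beta/4)\,\gamma(2+\alpha+(k+j-2)\beta/4)}.
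\end{gather}

\begin{Lemma}\label{explicit}\quad
\begin{enumerate}
\item[$(1)$] If $\beta$ is irrational, then $(E_k-s)\widehat I_k(s)\to S_k(\beta)$ as $s\to E_k$.
\item[$(2)$] For every $\beta>0$, the poles of $\widehat I_1$ other than $E_1=2+2\beta$ are simple and lie in $4\N_0$. As $s\to E_1$, we have $(E_1-s)\widehat I_1(s)\to\frac12b_\beta\tan(\pi\beta/2)$ if $\beta$ is not an odd integer, and $(E_1-s)^2\widehat I_1(s)\to2b_\beta/\pi$ if $\beta$ is an odd integer.
\end{enumerate}
\end{Lemma}

\begin{proof}
We replace the factors $|y_j-z_i|^\beta$ in \eqref{defw} by $|y_j-z_i|^\alpha$, and we allow complex parameters with $\Re\alpha>-2$ and $\Re\beta>0$. The proof of Lemma~\ref{sector} remains valid, with $E_j=2j+2\alpha j+\beta j(j-1)/2$. Indeed, $w(x,\cdot)$ is still integrable over the unit polydisk, and the binomial series with exponent $\alpha/2$ converge geometrically because $|x_i|=1/2$. The coefficients $c=c_2[1]$ are analytic in $(\alpha,\beta)$, and their sum converges absolutely and locally uniformly. They vanish unless their last index is $0$. Hence
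\begin{gather*}
S(\alpha,\beta):=\sum_{l=0}^k\ \sum_{\nu_l,\dots,\nu_{k-1}}\frac{c(x;\nu_l,\dots,\nu_{k-1},0)}{\prod_{j=l}^{k-1}(E_j+\nu_j-E_k)}=\lim_{s\to E_k}(E_k-s)\widehat I_k(s)
\end{gather*}
is analytic outside the complex lines $E_k-E_j=\nu$, where $j<k$ and $\nu\in\N_0$. These lines form a locally finite family, so their complement in the parameter domain is connected.

In the real range where \eqref{Selberg} applies, we have $E_j>E_k$ for all $j<k$. By the integral formula in \eqref{defE}, $t^{-E_k}\cE(t;s_l,\dots,s_{k-1},E_k)$ increases to $\prod_{j<k}(s_j-E_k)^{-1}$ as $t\to0$, provided that all $s_j$ exceed $E_k$. By dominated convergence, $t^{-E_k}I_k(t)\to S(\alpha,\beta)$. By \eqref{scaling} and a rigid motion of the plane, the same limit equals the left-hand side of \eqref{Selberg}. By analytic continuation, $S(\alpha,\beta)$ is given by the right-hand side of \eqref{Selberg} throughout its domain. If $\alpha=\beta$ is irrational, the point $(\alpha,\beta)$ is on none of the excluded lines, and we obtain (1).

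For $k=1$ and $\alpha=\beta$, the function \eqref{defW} in the sector $|y_1|>t$ is $|1-q_0^2\zeta^2\bar\omega_1^2/4|^\beta$. Integrating it over $\omega_1$, we find
\begin{gather}\label{I1}
(E_1-s)\widehat I_1(s)=\int_D|u^2-\tfrac14|^\beta du+\sum_{i\geq0}\frac{\lambda_i(\beta)}{4i-s},\qquad\lambda_i(\beta)=\frac{2\pi}{16^i}\binom{\beta/2}i^2.
\end{gather}
This locates the poles. Note that $E_1\in4\N_0$ exactly when $\beta$ is odd. For all other $\beta$, the value of \eqref{I1} at $s=E_1$ is continuous in $\beta$, so by (1) and the identity $\gamma(s)=\Gamma(s)^2\sin(\pi s)/\pi$ it equals
\begin{gather*}
\pi\frac{\gamma(1+\beta/2)^2}{\gamma(2+\beta)}=\frac{b_\beta}2\tan\frac{\pi\beta}2.
\end{gather*}
Now let $\beta$ tend to an odd integer $\beta_0=2i-1$. The value of \eqref{I1} at $s=E_1$ behaves like $-\lambda_i(\beta_0)/(2(\beta-\beta_0))$, and the last display behaves like $-b_{\beta_0}/(\pi(\beta-\beta_0))$. Thus $\lambda_i(\beta_0)=2b_{\beta_0}/\pi$, which by \eqref{I1} is the remaining assertion.
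\end{proof}

\section{Estimates for Coulomb states}\label{sec:estimates}

The bounds in the first subsection are of the same kind as the density and overcrowding estimates of \cite{Thoma}, and Lemma~\ref{mean} is a version of the isotropic averaging argument used there. We include proofs because we need the bounds for all Coulomb states, with explicit dependence on the number of points.

\subsection{Bounds for the correlation functions}

\begin{Lemma}\label{mean}
Let $\varphi\not\equiv-\infty$ be subharmonic in a domain containing the closures of the disks $D(z_i,L)$, $i=1,\dots,n$, and let $h(y)=\prod_ie^{\varphi(y_i)-\beta|y_i|^2/2}$. Then
\begin{gather}\label{meanineq}
h(z)\leq e^{\beta nL^2/4}\Big(\frac{\sqrt e}L\Big)^{\beta n(n-1)/2}\frac1{(\pi L^2)^n}\int_{\prod_iD(z_i,L)}|\Delta(y)|^\beta h(y)\,dy.
\end{gather}
The same inequality holds for mixtures of such functions $h$, that is, for their integrals against a positive measure.
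\end{Lemma}

\begin{proof}
Over $D(z_i,L)$, the mean of $\varphi$ is at least $\varphi(z_i)$, the mean of $|y|^2$ is $|z_i|^2+L^2/2$, and the mean of $\log|y-y'|$ is at least $\log L-\frac12$ for any $y'\in\C$. The mean of $\log(|\Delta|^\beta h)$ over the polydisk is therefore at least
\begin{gather*}
\log h(z)-\frac{\beta nL^2}4+\frac{\beta n(n-1)}2\Big(\log L-\frac12\Big).
\end{gather*}
Jensen's inequality gives \eqref{meanineq}, which is linear in $h$.
\end{proof}

\begin{Prop}\label{density}
There is a constant $M=M(\beta)$ with the following properties. If a point process satisfies \eqref{state} for some $R>1$ and all $n$, then $\rho_m\leq M^m$ almost everywhere in $D_{R-1}^m$. For every Coulomb state, and all $n$ and $R$, we have on $D_R^n$ that
\begin{gather}\label{eps}
h_n^R\leq\varepsilon_n:=M^ne^{\beta n^2/4}(e/n)^{\beta n(n-1)/4}.
\end{gather}
\end{Prop}

\begin{proof}
Fix $R$ and an integer $N$. Let $\mathcal P$ be the family of probability densities on $D_R^n$, $1\leq n\leq N$, which are proportional to $|\Delta(z)|^\beta\prod_ie^{\varphi(z_i)-\beta|z_i|^2/2}$ with $\varphi$ subharmonic in $D_R$. Their correlation functions are defined pointwise by integration. Fixing a particle at $z$ amounts to adding the subharmonic function $\beta\log|\cdot-z|$ to $\varphi$. Consequently $\mathcal P$ is stable under conditioning on one particle, and Lemma~\ref{mean} applies to each $f_m$.

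Let $d(z)=\min(1,R-|z|)$, and let $M_*$ be the supremum of $d(z)^2\rho_1(z)$ over $z\in D_R$ and over $\mathcal P$. It is finite, by Lemma~\ref{mean} with $L=d(z)/2$ and the bound $\int\rho_1\leq N$. By successive conditioning,
\begin{gather}\label{product}
\rho_m(z)\leq M_*^m\prod_{i=1}^md(z_i)^{-2}.
\end{gather}

Take $z\in D_R$ and $0<\eta\leq1/4$, and write $d=d(z)$ and $U=D(z,\eta d)$. We split the integral which defines $\rho_1(z)$ according to whether or not $U$ contains one of the other particles. Below, $C$ depends only on $\beta$.

First consider the part in which $U$ contains none of them, as a function of the position of the distinguished particle. Its integral over $U$ is the probability that $U$ contains exactly one point. By Lemma~\ref{mean}, its value at $z$ is at most $C(\eta d)^{-2}$.

The other part is at most $\int_U\rho_2(z,y)\,dy$. We apply Lemma~\ref{mean} with $n=2$ and $L=d/4$. Both disks lie in $D(z,d/2)$, where $d(\cdot)\geq d/2$, so that \eqref{product} gives $\rho_2(z,y)\leq C\eta^\beta M_*^2d^{-4}$ for $y\in U$. Adding the two parts and taking the supremum, we get
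\begin{gather*}
M_*\leq C\big(\eta^{-2}+\eta^{2+\beta}M_*^2\big).
\end{gather*}
If $M_*\geq32C$, we may choose $\eta^2=2C/M_*$, and this yields $M_*^{\beta/2}\leq(2C)^{2+\beta/2}$. Hence $M_*\leq M(\beta)$, independently of $N$ and $R$. Under \eqref{state}, the restriction of the process to $D_R$ is a mixture of the empty configuration and of elements of such families $\mathcal P$. The first assertion now follows from \eqref{product}.

For a Coulomb state we thus have $\rho_n\leq M^n$ almost everywhere in $\C^n$. In any disk $D_{R'}$, a version of $f_n$ is given by
\begin{gather}\label{fh}
f_n(z)=\sum_{l\geq0}\frac1{l!}\int_{D_{R'}^l}w(z,y)h_{n+l}^{R'}(z,y)\,dy,
\end{gather}
which is a mixture as in Lemma~\ref{mean}. Taking $L=\sqrt n$ and $R'$ large, we obtain $f_n\leq\varepsilon_n$ almost everywhere. By \eqref{fh} with $R'=R$, we also have $h_n^R\leq\varepsilon_n$ almost everywhere. This bound holds everywhere, since $h_n^R$ is lower semicontinuous by Fatou's lemma.
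\end{proof}

\subsection{Power series for the Janossy densities}\label{sec:norms}

\begin{Prop}\label{norms}
For all $R\geq1$ and $A\geq1$, there is a constant $C=C(\beta,R,A)$ such that every Coulomb state satisfies
\begin{gather*}
\|h_n^R\|_R\leq CA^{-n^2},\qquad n\geq1.
\end{gather*}
\end{Prop}

\begin{proof}
We express the Janossy densities in $D_R$ through those in $D_{2R}$. For almost every $z\in D_R^n$,
\begin{gather}\label{R2R}
h_n^R(z)=\sum_{l\geq0}\frac1{l!}\int_{(D_{2R}\setminus D_R)^l}w(z,y)h_{n+l}^{2R}(z,y)\,dy.
\end{gather}
Fix $y$. Write $\varphi=2\Re\psi$ with $\psi$ analytic in $D_{2R}$ and $\psi(0)$ real, and expand $\prod_{i\leq n}e^{\psi(z_i)}=\sum_a\xi_a(\varphi)z^a$. By \eqref{state}, there is a positive measure $\mu_y$ such that
\begin{gather}\label{hermitian}
e^{\beta|z|^2/2}h_{n+l}^{2R}(z,y)=\int\Big|\sum_a\xi_a(\varphi)z^a\Big|^2d\mu_y(\varphi).
\end{gather}
We take the mean over the torus $|z_i|=3R/2$. By Parseval's identity and \eqref{eps},
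\begin{gather*}
\int\sum_a|\xi_a|^2(3R/2)^{2|a|}d\mu_y\leq e^{2\beta R^2n}\varepsilon_{n+l}.
\end{gather*}
Since $\sum_a(2/3)^{2|a|}=(9/5)^n$, the Cauchy--Schwarz inequality gives
\begin{gather*}
\int\Big(\sum_a|\xi_a|R^{|a|}\Big)^2d\mu_y\leq(9/5)^ne^{2\beta R^2n}\varepsilon_{n+l}.
\end{gather*}
We may thus integrate \eqref{hermitian} termwise, and $\|h_{n+l}^{2R}(\cdot,y)\|_R\leq C_1^n\varepsilon_{n+l}$ with $C_1=C_1(\beta,R)$. The same argument with other radii shows that each $h_n^R$ is given in $D_R^n$ by the termwise integrated Taylor series. In particular it is continuous there.

For $R\leq|y_j|<2R$, the function $|y_j-z_i|^\beta=|y_j|^\beta|1-z_i/y_j|^\beta$ has a bounded norm $\|\cdot\|_R$, by \eqref{binomial}. The right-hand side of \eqref{R2R} therefore has norm at most $\sum_{l\geq0}C_2^{(n+l)^2}\varepsilon_{n+l}$, with $C_2=C_2(\beta,R)$. Both sides are continuous, so \eqref{R2R} holds everywhere. Since $\log\varepsilon_n\sim-\frac\beta4n^2\log n$, the proposition follows.
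\end{proof}

By Proposition~\ref{norms}, the series \eqref{fh} converges uniformly on $D_{R'}^n$, so $f_n$ has a continuous version. Suppose that the state has at least $n$ points with positive probability. Then $\mu_{n+l}^{R'}\neq0$ for some $R'$ and $l$, so that $h_{n+l}^{R'}$ is strictly positive. By \eqref{fh}, $f_n(0)>0$.

\subsection{Infinite-volume limits}

\begin{Prop}\label{closed}
Let $X_N$ be point processes such that, for every $R$ and all sufficiently large $N$, $X_N$ satisfies \eqref{state} in $D_R$ for all $n$. Then the sequence is tight for the vague topology, and each of its limit points is a Coulomb state.
\end{Prop}

\begin{proof}
By Proposition~\ref{density}, the intensity of $X_N$ is eventually bounded by $M$ on each compact set. This gives tightness. It also shows that a limit point $X$ has almost surely no point on a given circle $\partial D_R$. Along the corresponding subsequence, the Janossy measures of $X_N$ in $D_R$ therefore converge weakly to those of $X$.

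Fix $R$ and $n$, and let $Z(\varphi)=\frac1{n!}\int_{D_R^n}|\Delta(z)|^\beta\prod_ie^{\varphi(z_i)-\beta|z_i|^2/2}dz$. By adding constants to $\varphi$ and reweighting, we may assume that the measure $\mu_N$ which represents $X_N$ in \eqref{state} is carried by $\{Z=1\}$. Its total mass is then at most $1$.

Lemma~\ref{mean} with $z_1=\dots=z_n$ shows that the harmonic functions with $Z(\varphi)\leq1$ are uniformly bounded above on compact subsets of $D_R$. By Harnack's theorem and Fatou's lemma, the set $\{e^\varphi\colon Z(\varphi)\leq1\}\cup\{0\}$ is compact for locally uniform convergence. Along a further subsequence, $\mu_N$ converges weakly to a measure $\mu$ on this set. The densities \eqref{state} then converge pointwise and locally boundedly. The limit is of the form \eqref{state}, with $\mu$ restricted to the non-zero functions.
\end{proof}

\section{Analysis of the correlation functions as $t\to0$}\label{sec:proofs}

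\subsection{Proof of Theorem \ref{thm:expansion}}

Let $R\geq1$. After the substitution $y\mapsto Ry$, formula \eqref{fh} becomes
\begin{gather}\label{fI}
f_m(R\tau x)=\sum_{n\geq0}I[K_n](\tau),\qquad K_n(z,y)=R^{E_n}h_{m+n}^R(Rz,Ry),\qquad0<\tau<1.
\end{gather}
By Proposition~\ref{norms}, the quantities $\mathcal N(A)$ are bounded in terms of $\beta$, $m$, $R$ and $A$ only, so Proposition~\ref{summation} applies. With $t=R\tau$, the function whose residues appear in \eqref{Jsum} is the meromorphic continuation of
\begin{gather*}
t^s\int_0^Rf_m(rx)r^{-s-1}dr.
\end{gather*}
A change of $R$ modifies it by an entire function of $s$. The residue at $\sigma$ is therefore independent of $R$. It has the form $-t^\sigma\Pi_\sigma(x;\log t)$, with $\Pi_\sigma$ of degree less than $d_\sigma$. Now \eqref{Jsum} gives \eqref{expansion} for $t<R$, and \eqref{Jbound} gives \eqref{blockbound}. As $R$ is arbitrary, all the assertions of the theorem follow.\qed

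\subsection{Proof of Theorem \ref{thm:coeff}}

We take $R=1$ in \eqref{fI} and write $h_n=h_n^1$. We denote the series \eqref{Mellin} by $\widehat f_m(s)$. We begin with two identities which hold for every $\beta>0$. Define
\begin{gather*}
Q_{m,\nu}(x;s)=\sum_{n\geq0}\ \sum_{\nu_1,\dots,\nu_n}\frac{c_m[h_{m+n}](x;\nu,\nu_1,\dots,\nu_n)}{\prod_{j=1}^n(E_{m,j}+\nu_j-s)}.
\end{gather*}
By Lemma~\ref{factor}(1), the terms lie in the finite-dimensional space of symmetric homogeneous polynomials of degree $\nu$ in $x$. As in Proposition~\ref{summation}, the series converges absolutely for each $x\in\overline D{}^m$, hence in this space. Its sum is analytic in $s$ outside $\bigcup_{j\geq1}(E_{m,j}+\N_0)$.

Fix $l,\nu\in\N_0$, and consider the terms of $\widehat f_m(s)$ with $k\leq l\leq n$ and $\nu_l=\nu$. We apply Lemma~\ref{factor}(2) to each of them, and sum first over $k$ and $\nu_k,\dots,\nu_{l-1}$. This produces $\widehat{I[P]}(s)\prod_{j>l}(E_{m,j}+\nu_j-s)^{-1}$, with $P$ as in that lemma. By \eqref{exponents}, we have $E_{m,l+j}=E_{m,l}+E_{m+l,j}$. Summing over the remaining indices, we obtain
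\begin{gather}\label{split}
\sum_{\text{terms with }k\leq l\leq n,\ \nu_l=\nu}=\widehat{I[Q]}(s),\qquad Q=Q_{m+l,\nu}(\,\cdot\,;s-E_{m,l}).
\end{gather}
For $l=0$, the right-hand side is $Q_{m,\nu}(x;s)/(\nu-s)$.

The only terms of $\widehat f_m$ with a pole at $s=0$ are those with $k=0$ and $\nu_0=0$. The constant term in \eqref{expansion} is thus $Q_{m,0}(0)$, where we omit the variable $x$ on which $Q_{m,0}$ does not depend. Letting $t\to0$, we find
\begin{gather}\label{contact}
Q_{m,0}(0)=f_m(0),\qquad m\geq1.
\end{gather}

Now let $\beta$ be irrational. The only terms of $\widehat f_m$ with a pole at $E_l+\nu$ are those in \eqref{split}, and all the functions $Q_{n,\nu}(\,\cdot\,;s)$ are analytic at $s=\nu$. The case $l=0$ shows that $A_{m,\nu}=Q_{m,\nu}(\,\cdot\,;\nu)$ for every $m$. Together with \eqref{contact}, this proves part~1.

For general $l$, the pole of $\widehat{I[P]}$ at $E_l+\nu$ is simple. The coefficient of $t^{E_l+\nu}$ in \eqref{expansion} is therefore
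\begin{gather*}
-\Res_{s=E_l+\nu}\widehat f_m(s)=-\Res_{s=E_l+\nu}\widehat{I[P]}(s),\qquad P=Q_{m+l,\nu}(\,\cdot\,;\nu)=A_{m+l,\nu}.
\end{gather*}
By \eqref{fp}, this is part~2. Part~3 is the case $\nu=0$, combined with Lemma~\ref{explicit}(1).\qed

\subsection{Proof of Theorem \ref{thm:pair}}

Let $m=2$ and $x=(\zeta/2,-\zeta/2)$. We set $F(z)=e^{\beta|z|^2/2}f_2(z)$, so that $G(r)=\langle F(rx)\rangle$. By \eqref{fh},
\begin{gather}\label{F}
F(z)=\sum_{n\geq0}\frac1{n!}\int_{D_R^n}w(z,y)K_n(z,y)\,dy,\qquad K_n(z,y)=e^{\beta|z|^2/2}h_{2+n}^R(z,y).
\end{gather}

Call a power series in $z_1,z_2,\bar z_1,\bar z_2$ \emph{separately symmetric} if it is invariant under the exchange of $z_1$ and $z_2$ alone, and under that of $\bar z_1$ and $\bar z_2$ alone. At $z=rx$, such a series contains only even powers of $r\zeta$ and of $r\bar\zeta$. Its mean over $\zeta$ is therefore a series in $r^4$.

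Fix $y$ with non-zero entries. By \eqref{state} and \eqref{defw}, $w(z,y)K_n(z,y)$ is a mixture of functions $|\chi(z_1)\chi(z_2)|^2$ with $\chi$ analytic near $0$. Termwise integration was justified in Section~\ref{sec:norms}, so its Taylor series at $z=0$ is separately symmetric.

If $\beta$ is even, $w(\cdot,y)$ is a polynomial of norm $\|w(\cdot,y)\|_R\leq C^{(n+1)^2}$, with $C=C(\beta,R)$. By Proposition~\ref{norms}, the series \eqref{F} converges in the norm $\|\cdot\|_R$. As $R$ is arbitrary, $F$ is the sum of an everywhere convergent, separately symmetric series. This proves part~1.

For general $\beta$, we take $R=1$, apply Proposition~\ref{summation} to the kernels in \eqref{F}, and take the mean over $\zeta$. This is permitted because all estimates are uniform in $x$. We divide the resulting series \eqref{Mellin} for $\widehat G$ into two parts.

The first part consists of the terms with $k\leq1\leq n$ and $\nu_1=0$. Their coefficients are obtained by setting $q_1=0$, which sets $z=0$ in \eqref{Kq}. They are thus unaffected by the factor $e^{\beta|z|^2/2}$. By \eqref{split}, their sum is
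\begin{gather}\label{main}
\widehat I_1(s)\,Q_{3,0}(s-E_1).
\end{gather}
The second factor is analytic for $\Re s<E_1+1$, and by \eqref{contact} it equals $f_3(0)$ at $s=E_1$.

In each of the remaining terms, the only factor which can have a pole in $\Re s<E_1+1$ is $(\nu_0-s)^{-1}$, and it is present only if $k=0$. By \eqref{defc} and the symmetry noted above, the coefficient of such a term is a separately symmetric polynomial in $x$, homogeneous of degree $\nu_0$. Its mean over $\zeta$ vanishes unless $\nu_0\in4\N_0$. In the half-plane $\Re s<E_1+1$, the function $\widehat G$ therefore differs from \eqref{main} by a function which has only simple poles, all in $4\N_0$.

By Lemma~\ref{explicit}(2), the poles of $\widehat G$ to the left of $E_1$ are simple and lie in $4\N_0$. They contribute a polynomial in $r^4$ to the expansion of $G$. If $\beta$ is not an integer, then $E_1\notin4\N_0$, and the pole at $E_1$ contributes
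\begin{gather*}
\frac{b_\beta}2\tan\Big(\frac{\pi\beta}2\Big)f_3(0)\,r^{E_1}.
\end{gather*}
If $\beta$ is odd, then $\widehat G(s)=\frac{2b_\beta}\pi f_3(0)(E_1-s)^{-2}+\mathcal O(|E_1-s|^{-1})$, and this pole contributes
\begin{gather*}
\frac{2b_\beta}\pi f_3(0)\,r^{E_1}\log\frac1r+\mathcal O\big(r^{E_1}\big).
\end{gather*}
By \eqref{Jbound}, the poles to the right of $E_1$ contribute $o(r^{E_1})$ in total. Since $E_1=2+2\beta$, we have proved \eqref{pair1} and \eqref{pair2}.\qed

\end{document}
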